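\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\pr}{{\mathbb{P}}}
\newcommand{\ex}{{\mathbb{E}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\var}{Var}

\newtheorem*{thm}{Theorem}
\newtheorem*{defs}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Fact}

\title{The Asynchronous Capacity of a Discrete Memoryless Channel Is Uncomputable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider communication under strong asynchronism. A codeword of length $N$ starts at a random time in an interval of size $e^{\alpha N}$, and rate is measured against the expected reaction delay of a sequential decoder. At zero rate the largest tolerable exponent $\alpha$ is the synchronization threshold, which has a simple single-letter expression. At positive rate the problem has remained open for general channels. We show that it has no computable solution. No algorithm, given a discrete memoryless channel with rational transition probabilities, approximates the largest exponent at a given rate, or the largest rate at a given exponent, to within any fixed additive constant. Hence no single-letter or finite-letter formula holds for all channels. The proof builds channels whose best codes must imitate finite graphs that obey a local rule, and then uses the undecidability theorem behind the disproof of the Aldous--Lyons conjecture.
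\end{abstract}

\begin{IEEEkeywords}
Asynchronous communication, frame synchronization, quickest detection, computability
\end{IEEEkeywords}

\section{Introduction}

Frame synchronization is the task of finding a known pattern in the output of a noisy channel \cite{Ma}. Chandar, Tchamkerten, and Wornell \cite{CTW} studied its one-shot version, in which a pattern of length $N$ starts at one of $e^{\alpha N}$ equally likely times. They showed that a sequential decoder can locate the pattern when $\alpha$ is below a synchronization threshold, and that no decoder can do so above it. The same threshold limits asynchronous communication at zero rate \cite{TCW09}.

The threshold is one endpoint of a curve, the asynchronous capacity, which describes how much asynchronism is compatible with each rate. In \cite{TCW09,TCW13} rate is the number of nats divided by the expected reaction delay. Upper and lower bounds are given in \cite{TCW13}, together with a closed form when the threshold is infinite, but the bounds do not meet in general. If rate is normalized by codeword length or cost, single-letter formulas are known \cite{CTT,Po}. Expected delay is harder because a missed codeword causes an exponentially long wait, so misses as well as false alarms must be exponentially rare. For this trade-off, bounds and exact random coding exponents are available in a slotted model \cite{WCCW,WM}.

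In this paper we settle the general problem in the negative: the asynchronous capacity cannot be computed, even approximately. Uncomputability or undecidability is known for channels with memory \cite{EP,BSP}, for network coding \cite{Li}, and for some capacities involving entanglement \cite{Me,BMZ}. Our channels are classical and memoryless, with one sender, one receiver, and the usual vanishing error criterion. The source of hardness is a theorem of Bowen, Chapman, Lubotzky, and Vidick \cite{BCLV,BCV}, which builds on $\mathrm{MIP}^*=\mathrm{RE}$ \cite{JNVWY}. Our contribution is the reduction.

\section{Problem formulation and result}

We use the model of \cite{TCW13}. A discrete memoryless channel has finite alphabets and rows $Q_x=Q(\cdot|x)$. One input, written $\star$, stands for silence and may also appear in codewords. A code has $M\ge2$ codewords of length $N$. The codeword of a uniformly chosen message starts at an independent time $\nu$, uniform on $\{1,\ldots,A\}$. At all times outside the transmission the input is $\star$.

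The decoder consists of a stopping time $\tau\le A+N-1$ and a decision based on the outputs up to time $\tau$. The error probability and the delay $\Delta$ are the maxima over messages of the probability of a wrong decision and of $\ex(\tau-\nu)^+$, both averaged over $\nu$. Logarithms are natural.

\begin{defs}
A pair $(R,\alpha)$ is \emph{achievable} if there is a sequence of codes, indexed by $N$, with vanishing error probability and
$$\liminf_{N\to\infty}\frac{\log A}{N}\ge\alpha,\qquad \liminf_{N\to\infty}\frac{\log M}{\Delta}\ge R\;.$$
The \emph{asynchronous capacity} is described either by $\alpha(R)$, the supremum of achievable exponents at rate $R$, or by $R(\alpha)$, the supremum of achievable rates at exponent $\alpha$.
\end{defs}

By \cite{CTW,TCW09}, $\alpha(0)=\max_xD(Q_x\|Q_\star)$. Our main result is the following.

\begin{thm}
Fix any $c>0$. No algorithm, given a channel with rational transition probabilities and a rational $R>0$, outputs a number within $c$ of $\alpha(R)$. No algorithm, given such a channel and a rational $\alpha>0$, outputs a number within $c$ of $R(\alpha)$. Both statements hold even for channels with $Q_\star(y)>0$ for all $y$.
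\end{thm}

Consider any formula made of finitely many maxima and minima of computable continuous functions of distributions, with computable bounds on the alphabets of its auxiliary variables. Such a formula can be evaluated to any precision by a grid search. The theorem therefore excludes it, whether it uses one channel letter or a computable number of them. Likewise, any computable sequences of upper and lower bounds leave arbitrarily large gaps on some channels. Our channels have very large alphabets, and the theorem does not exclude formulas for particular families.

The proof goes through a problem that involves no timing. A \emph{view channel} $V$ on a finite set $\cX$ is a finite list of surjections $g:\cX\to\cZ_g$ with positive rational probabilities $V(g)$. On input $x$ it draws $g$ and outputs $(g,g(x))$. Let $X^n$ have law $P$ on $\cX^n$, let $g_1,\ldots,g_n$ be drawn independently from $V$, and put
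$$F=-\log P\{x^n: g_i(x_i)=g_i(X_i)\text{ for all }i\}\;.$$
For $0<\lambda<1$ define
$$H_V(P)=\ex F,\qquad H_V^\lambda(P)=\frac1\lambda\log\ex\,e^{\lambda F}\;.$$
These are the Shannon entropy and the R\'enyi entropy of order $1-\lambda$ of the output given the maps. Both are additive on product laws, and $0\le H_V\le H_V^\lambda\le n\log|\cX|$. For two view channels on $\cX$, define the \emph{entropy gap}
$$J=J(V,W,\lambda)=\inf_{n,P}\frac{H_V^\lambda(P)-H_W(P)}{n}\;.$$
We always take $\lambda=1/(\mu+1)$ with $\mu$ a positive integer. The theorem follows from two propositions.

\begin{prop}\label{p1}
If either algorithm in the theorem existed, then $J(V,W,\lambda)$ could be computed to any precision.
\end{prop}

\begin{prop}\label{p2}
No algorithm computes $J(V,W,\lambda)$ to arbitrary precision.
\end{prop}

Section~\ref{s:red} proves Proposition~\ref{p1}. Sections~\ref{s:rule}--\ref{s:gap} prove Proposition~\ref{p2}.

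\section{From asynchronous capacity to the entropy gap}\label{s:red}

The intuition is as follows. We build a channel that almost always acts as $W$, in a way that noise almost never imitates, and occasionally acts as $V$. The rate is then governed by $W$, while the misses are caused by $V$. A codeword consists of a prefix, after which the decoder normally stops, and a suffix, which only serves to prevent misses.

Fix $V,W,\lambda$ with $|\cX|\ge2$, and let $R_0=\log|\cX|$, so that $|J|\le R_0$. Adjoin to the input a second component, from a set of size $|\cX|^5$, and let every map show it. This does not change $J$. A constant second component gives one inequality, and conditioning on the second components and applying Jensen's inequality gives the other. The new component lets us add the same amount, between $0$ and $5R_0$ per letter, to both $H_W$ and $H_V^\lambda$. For the enlarged channels put
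$$Z=\sum_gV(g)|\cZ_g|,\qquad C_W=\sum_gW(g)\log|\cZ_g|\;.$$

Let $T$ be a large integer and set
$$a=T^{-2},\qquad b=2^{-T^2},\qquad B=\mu\log(1/b),\qquad \Pi=2^{T^3}\;.$$
In this section the constants in $O(\cdot)$, and the meaning of ``$T$ large,'' are computable from $(V,W,\lambda)$.

The inputs of the new channel are $\star$, a symbol $\sharp$, and \emph{data letters} $(u,i)$. Here $u$ is a string of $T$ inputs of the view channels and $i\in\{1,\ldots,\Pi\}$ is a pad. The outputs are of two disjoint kinds. A \emph{clear} output is an output of $W^T$ together with a pad. A \emph{faint} output is an output of $V^T$. Let $\rho_V$ be the $T$-fold product of the law $(g,z)\mapsto V(g)/Z$. Let $\rho_W$ be the $T$-fold product of $(g,z)\mapsto W(g)/|\cZ_g|$, with an independent uniform pad. The rows are
\begin{align}
Q_{(u,i)}&=(1-a-b)\,W^T(\cdot|u)\times\one_i+a\,V^T(\cdot|u)+b\,\rho_V\;,\label{row}\\
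Q_\sharp&=(1-b)\rho_W+b\,\rho_V\;,\nonumber\\
Q_\star&=e^{-B}\rho_W+(1-e^{-B})\rho_V\;.\nonumber
\end{align}
All entries are rational, and $Q_\star$ is positive. For $x\in[R_0,4R_0]$ put
$$R=(1-a-b)\log\Pi+Tx,\qquad \kappa_1=C_W-x,\qquad \kappa_2=\log Z-x-J\;.$$
Every data letter satisfies
\begin{equation}\label{div}
D(Q_{(u,i)}\|Q_\star)=R+B+T\kappa_1+O(1)\;,
\end{equation}
and the other two inputs have smaller divergence. We will show that
\begin{align}
\alpha(R)&=\max_{0\le\theta\le1}\min\{\theta(B+T\kappa_1),\ \theta\lambda T\kappa_2+(1-\theta)\lambda B\}+O(\log T)\label{mm}\\
&=\frac{\lambda B}{1+\lambda}+\frac{\lambda^2T}{(1+\lambda)^2}\,(C_W+\log Z-2x-J)+O(\log T)\;.\label{formula}
\end{align}
The second line follows by equating the two terms of the minimum and expanding, since $B$ is of order $T^2$.

This implies Proposition~\ref{p1}. An approximation of $\alpha(R)$ within $c$ gives $J$ within $O((c+\log T)/T)$. For $R(\alpha)$, choose a rational $\alpha$ within $1$ of the main term of \eqref{formula} evaluated at $2x+J=5R_0$; this number is computable. Then \eqref{formula} gives
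$$R(\alpha)=(1-a-b)\log\Pi+T(5R_0-J)/2+O(\log T)\;,$$
which again determines $J$ to any precision as $T$ grows.

For measures $p,p'$ write $\Sigma(p,p')=\sum_yp(y)^{1-\lambda}p'(y)^\lambda$. If $P$ is a law on $rT$ inputs of $V$ and $PV$ is its output law, then
\begin{equation}\label{sig}
\Sigma(PV,\rho_V^{r})=Z^{-\lambda rT}\,e^{\lambda H_V^\lambda(P)}\;.
\end{equation}

\begin{proof}[Proof of achievability in \eqref{mm}]
Take a nearly optimal law for $J$, take a power of it, and adjust the second component. For any constant $C$ this gives some $r$ and a law $P$ on $rT$ letters with
$$H_W(P)\ge r(Tx+C),\qquad H_V^\lambda(P)\le r\big(T(x+J)+C+O(1)\big)\;.$$
Adding independent uniform pads gives a law on $r$ data letters. Let $p$ be its output law. The outputs of $W^T$ are lost with probability $a+b$, which costs $O(1)$ nats per data letter. So for a suitable $C=O(1)$ the mutual information exceeds $rR$.

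Expand $p$ into $3^r$ terms according to \eqref{row}, and use the subadditivity of $y\mapsto y^{1-\lambda}$. The term that uses $V$ at every letter contributes at most \eqref{sig} to $\Sigma(p,Q_\star^r)$. Each letter that uses another term multiplies this bound by at most $e^{O(T)-\lambda B}$. Indeed, summing out that letter by H\"older's inequality gives a factor $e^{-\lambda B}=b^{1-\lambda}$, and deleting a letter from $PV$ multiplies \eqref{sig} by at most $e^{O(T)}$, because $\rho_V\ge e^{-O(T)}$. Hence
\begin{equation}\label{cher}
\Sigma(p,Q_\star^r)\le e^{-r(\lambda T\kappa_2-O(1))},\qquad \Sigma(Q_\sharp,Q_\star)\le2e^{-\lambda B}\;.
\end{equation}

Fix $0<\theta<1$. Let $\alpha$ be below the minimum in \eqref{mm} by a sufficiently large $O(1)$ term, and let $A=\lceil e^{\alpha N}\rceil$. Let $N_1=\theta N+o(N)$ be a multiple of $r$. Draw $M=2\lceil e^{N_1R}\rceil$ independent prefixes of length $N_1$, each made of independent blocks with the above law, and follow each by $N-N_1$ symbols $\sharp$. For a small $\epsilon>0$, the decoder applies two rules, and stops at time $A+N-1$ at the latest.
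\begin{itemize}
\item[I.] It stops and declares a message as soon as the likelihood of the last $N_1$ outputs $y$, given the prefix of that message, exceeds $e^{\epsilon N}M\max\{A\,Q_\star^{N_1}(y),\,p^{N_1/r}(y)\}$.
\item[II.] It raises an alarm when the last $N$ outputs are at least as likely under $p^{N_1/r}\times Q_\sharp^{N-N_1}$ as under $Q_\star^N$. It stops $N$ steps after an alarm, if it has not stopped already.
\end{itemize}

We average over the random code. By Markov's inequality and the union bound, rule I fires before time $\nu$ with probability at most $e^{-\epsilon N}$. It fires for a wrong message during $[\nu,\nu+N_1)$ with probability at most $N_1e^{-\epsilon N}$, since the wrong prefixes are independent of the output. By \eqref{div} and the law of large numbers, the true message passes at time $\nu+N_1-1$ with probability tending to one.

By \eqref{cher} and the Chernoff bound, an alarm at a given time before $\nu$ has probability $o(1/A)$. So does the absence of an alarm at time $\nu+N-1$. An alarm raised at or after time $\nu$ does not interfere with rule I. Thus the error probability vanishes and the expected delay is at most $N_1+o(N)$. Keeping the better half of the messages gives the same bounds for every message.
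\end{proof}

\begin{proof}[Proof of the converse in \eqref{mm}]
Consider codes achieving $(R,\alpha)$ with $\alpha>0$. We keep $T$ fixed and let $N\to\infty$. Fix $\eta>0$ with $\eta R\le1/2$ and $\eta\le1/2$, and let $N_1=\lfloor(1+\eta)\Delta\rfloor+1$. If $N_1>N$, pad the codewords with $\star$. We call the first $N_1$ letters the prefix, and let $N_2=(N-N_1)^+$.

\emph{Step 1: the prefix must be long.}
On $\{\tau<\nu\}$ the decision is independent of the message, so $\pr(\tau<\nu)\to0$. Let $E_{m,t}$ be the event that $t\le\tau<t+N_1$ and the decision is $m$. Let $\pr_{m,t}$ be the law of the outputs when message $m$ starts at time $t$, and $\pr_\star$ the law under pure noise. By Markov's inequality, $\pr_{m,t}(E_{m,t})$ averages to at least $\eta/2$ for large $N$. On the other hand, $\sum_{m,t}\pr_\star(E_{m,t})\le N_1$.

The likelihood ratio relevant to $E_{m,t}$ involves only $N_1$ letters, and it is bounded for each letter. Hence $N_1\to\infty$, and so $\log M\ge N_1(R-1)$ for large $N$. A change of measure, with Chebyshev's inequality, gives
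$$\log A+\log M\le N_1\big(\max_xD(Q_x\|Q_\star)+o(1)\big)\;.$$
By \eqref{div},
\begin{equation}\label{c1}
\log A\le N_1\big(B+T\kappa_1+O(1)\big)\;.
\end{equation}

\emph{Step 2: the prefixes must have large entropy.}
Fix a time $t$, the earlier outputs, and any randomness of the decoder, so that the conditional probability of $E_{m,t}$ still averages to at least $\eta/2$ over $m$. Then at least $\eta M/4$ prefixes have disjoint decoding sets of probability at least $\eta/4$ each. Keep a largest subcode of these in which every prefix has the same number $N_0$ of non-data letters. The blowing-up lemma and Fano's inequality for lists \cite{AD}, \cite[Ch.~5]{CK} show that a uniform prefix from this subcode has mutual information at least $\log M-o(N_1)$ with its output.

Delete the pads and replace the non-data letters by a fixed string $u$. This gives a law $\hat P$ on $N_1T$ inputs of the view channels. Revealing which letters are data, $\sharp$, or $\star$ costs at most $N_1\log3$ nats, and the non-data outputs then carry no information. The faint outputs at data letters carry at most $N_1(a+b)O(T)$ nats. Therefore
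$$N_1(R-1)\le(1-a-b)(N_1-N_0)\log\Pi+H_W(\hat P)+O(N_1)\;.$$
Since $H_W(\hat P)=O(N_1T)$, we get $N_0=O(N_1/T^2)$, and in particular $N_1\le2N$. We also get $H_W(\hat P)\ge N_1(Tx-O(1))$. By the definition of $J$ and \eqref{sig}, the measures $\hat p=\hat PV$ and $\rho=\rho_V^{N_1}$ satisfy
\begin{equation}\label{c2}
\Sigma(\hat p,\rho)\ge e^{-N_1(\lambda T\kappa_2+O(1))}\;.
\end{equation}

\emph{Step 3: the subcode must overlap little with noise.}
Let $p$ be the output law of a uniform codeword of the subcode, and let $w=\sum_y\min\{p(y),Q_\star^N(y)\}$. Padding with $\star$ does not change $w$. We claim that
\begin{equation}\label{c3}
w\le96N/A\;.
\end{equation}
As in the converse of \cite{CTW}, the point is that the true block is hidden among blocks of noise. Since $\pr(\tau<\nu)\to0$, the event $E=\{\tau>3A/4\}$ has $\pr_\star(E)\ge1/2$. Split the start times $t\le A/2$ into arithmetic progressions of step $N$, each with at least $A/(3N)$ terms. Along one progression, evaluate $\min\{p/Q_\star^N,1\}$ on the block starting at each $t$. Under $\pr_\star$ these values are independent, lie in $[0,1]$, and have mean $w$. Let $\bar w$ be their average. If $\nu$ is uniform on the progression, then $E$ has probability at least
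$$\ex_\star[\one_E\,\bar w]\ge w/2-\sqrt{3Nw/A}\;.$$
If $w\ge48N/A$, this is at least $w/4$, and so $\Delta\ge wA/48$. As $\Delta\le2N$, \eqref{c3} follows.

\emph{Step 4: a lower bound on the overlap.}
We have $\log(\hat p/\rho)=N_1T\log Z-F$. For a large constant $C$, the outputs with $F>CN_1T$ contribute at most half of $\Sigma(\hat p,\rho)$. Hence there is an integer $\varrho$ with $|\varrho|=O(N_1T)$ such that $\mathcal S=\{\hat p\le e^\varrho\rho\}$ satisfies
\begin{equation}\label{c4}
\hat p(\mathcal S)\,e^{-\lambda\varrho}\ge\Sigma(\hat p,\rho)/O(N_1T)\;.
\end{equation}

A data row is at least $aV^T(\cdot|u)$. A non-data row is at least $b\rho_V\ge e^{-O(T^2)}V^T(\cdot|u)$. Since $N_0=O(N_1/T^2)$, the output law of each prefix is at least $e^{-O(N\log T)}$ times the output law of the modified prefix under $V$. For the suffix, every row of $Q$ dominates two measures. The first is $b\rho_V$, which is at most $2bQ_\star$. The second has mass $a$ and is at most $e^BQ_\star$: take $aV^T(\cdot|u)$, $a\rho_W$, or $aQ_\star$, according to the letter.

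Restrict the prefix outputs to $\mathcal S$, use the second measure on $j$ suffix letters and the first on the rest, and average over the subcode. The resulting measure is below $p$. Its ratio to the noise law is at most $e^{\varrho_j+O(N)}$, where
$$\varrho_j=\varrho+jB-(N_2-j)B/\mu\;.$$
Therefore
$$-\log w\le-\log\hat p(\mathcal S)+(N_2-j)B/\mu+\varrho_j^++O(N\log T)\;.$$
Suppose that $|\varrho_j|\le2B$ for some $0\le j\le N_2$. Use $\varrho_j^+\le\lambda\varrho_j+2B$ and $(1-\lambda)/\mu=\lambda$. With \eqref{c2}--\eqref{c4}, we obtain
\begin{equation}\label{c5}
\log A\le N_1\lambda T\kappa_2+N_2\lambda B+O(N\log T)\;.
\end{equation}
If there is no such $j$, then $N_2B=O(NT)$, and the same estimate gives $\log A=O(NT)$. This also follows from \eqref{c5} if $N_1>N$. In these two cases $\alpha=O(T)$, which is below \eqref{formula}. Otherwise \eqref{c1} and \eqref{c5} give \eqref{mm} with $\theta=N_1/N$.
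\end{proof}

\section{A hard local rule}\label{s:rule}

We use the following published result. It is obtained by combining the reduction from tailored games to subgroup tests in \cite{BCLV} with the main theorem of \cite{BCV}; see \cite[Theorem 7.4 and the proof of Corollary 7.5]{BCLV}. We have merged all challenges of the test into one.

\begin{fact}\label{AL}
From a Turing machine one can compute a finitely generated free group, a ball $\mathbb B$ of radius at least one around its identity, and a family $\mathcal P$ of subsets of $\mathbb B$, with the following property. Say that a point $v$ of a finite action of the group \emph{passes} if $\{w\in\mathbb B:wv=v\}\in\mathcal P$. If the machine halts, there is a nonempty finite action in which every point passes. If it does not halt, there is $\gamma_0>0$ such that in every finite action at least a fraction $\gamma_0$ of the points fail.
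\end{fact}

We restate this in terms of edges and triangles. A \emph{rule} consists of a finite set of colors, a symmetric irreflexive relation $\sim$ on them, an integer $d\ge2$, and a list of \emph{types}. A type is a pair $(c,D)$, where $c$ is a color and $D$ is a set of $d$ colors related to $c$.

A \emph{configuration} is a finite set $\Omega$ in which some elements $v$ have a type $(c_v,D_v)$ and, for some $c\in D_v$, a pointer $v[c]\in\Omega$. We write $v[c_v]=v$. An element $v$ is \emph{legal} if it has a type and all $d$ pointers, and for all $c,c'\in D_v$,
$$c_{v[c]}=c,\qquad v[c][c_v]=v,\qquad v[c][c']=v[c']\ \text{ if }c\sim c'\;.$$

\begin{lem}\label{rule}
From a Turing machine one can compute a rule with the following property. If the machine halts, some nonempty configuration has only legal elements. If it does not halt, there is $\gamma>0$ such that in every configuration at least a fraction $\gamma$ of the elements are illegal.
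\end{lem}

\begin{proof}
Let $d=|\mathbb B|$ and take $(d+1)^3$ names. A color $c$ consists of a map $n_c$ from $\mathbb B$ to the names, and a set of $d$ names not containing $n_c(1)$. We call $n_c(1)$ the name of $c$. Two colors are related if the name of each is in the set of the other. A pair $(c,D)$ is a type if the following hold.
\begin{itemize}
\item $D$ consists of $d$ colors related to $c$, with distinct names. For each $w\in\mathbb B$, some $c_w\in D\cup\{c\}$ has name $n_c(w)$.
\item If $w,sw\in\mathbb B$, where $s$ is a generator or its inverse, then $n_{c_w}(s)=n_c(sw)$, and the colors $c_w,c_{sw}$ are equal or related.
\item The set $\{w:c_w=c\}$ belongs to $\mathcal P$.
\end{itemize}

Suppose every point of an action passes. Join $v$ to each $wv\ne v$ with $w\in\mathbb B$. Take two copies of this graph and join each vertex of degree less than $d$ to its twin. Repeating this gives a $d$-regular graph on a union of copies of the action. Name its vertices greedily, so that vertices within distance three have different names. Color $v$ by the names of the points $wv$ and the set of names of its neighbors, and let it point to its neighbors. Two neighbors of $v$ with related colors are adjacent, by the choice of names. So every element is legal.

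Conversely, take any configuration. Let $\Omega_0$ be the set of legal elements, and let $\Omega_{j+1}$ consist of the elements of $\Omega_j$ whose pointers all lead to $\Omega_j$. Each element receives pointers from at most $d$ legal elements, so $|\Omega\setminus\Omega_2|\le(d+1)^2|\Omega\setminus\Omega_0|$. For legal $v$ put $v_w=v[c_w]$, with $c_w$ taken from the type of $v$. If $v\in\Omega_1$, legality and the second condition give $(v_w)_s=v_{sw}$ whenever $w,sw\in\mathbb B$. In particular, for each generator $s$ the map $v\mapsto v_s$ is injective on $\Omega_1$. Extend these maps to permutations of $\Omega$. In the resulting action, induction on the length of $w$ shows that $wv=v_w$ for $v\in\Omega_2$ and $w\in\mathbb B$. So every point of $\Omega_2$ passes, and we may take $\gamma=\gamma_0/(d+1)^2$.
\end{proof}

\section{Two view channels that encode the rule}\label{s:con}

The intuition is as follows. For small $\lambda$, we have $H_V^\lambda\approx H_V+\frac\lambda2\var F$. The channels $V$ and $W$ will differ only in some rare views. These make $H_V-H_W$ large unless, given the other outputs, each input letter is known in one of a few prescribed ways. Each such way forces $F$ to fluctuate with the view drawn at that letter. A code can supply the required knowledge in advance, and then every letter adds its full share to the variance. It can also supply the knowledge through the view of another letter, and then the two letters share one fluctuation. The variance is smallest when every fluctuation is shared, and we arrange that this is possible only in a legal configuration.

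Fix a rule with a nonempty list of types.\footnote{If the list is empty, Lemma~\ref{rule} already shows that the machine does not halt.} Let $k\ge4d$ be a power of two, and put $[k]=\{1,\ldots,k\}$ and $\varsigma=(k-1)/k^2$.

A \emph{cell} is a set of two or three pairwise related colors. Let $\cK(c,D)$ be the set of cells that contain $c$ and are contained in $D\cup\{c\}$; there are at most $d^2$. An \emph{atom} is a map $\xi$ from a cell to $\{0,1,\ldots,k\}$ with at most one zero. Number the zero-free atoms on two-element cells from $1$ to $I$. Put $\beta=16d^2+1$, let $L$ be a positive multiple of $\beta^{I+1}$, and put $\bar w=2kL$. We write $O_0(\cdot)$ for bounds whose constants depend only on the rule, and not on $L$. Atoms have the following weights $w(\xi)$.
\begin{itemize}
\item The $j$th numbered atom has weight $\beta^j$, plus $L$ if its two values are equal.
\item A zero-free atom on three colors has weight $1$ if all its values are $1$, and weight $0$ otherwise.
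\item If $\xi(c)=0$, then $w(\xi)$ is $\bar w$ minus the total weight of the $k$ atoms obtained by changing this zero. This is nonnegative.
\end{itemize}

An input letter is a vector over a prime field $\mathbb F_q$. It has one coordinate $(\xi,c,j)$ for each atom $\xi$, each color $c$ in its cell, and each $1\le j\le w(\xi)$. It also has $m=d^2\bar w$ spare coordinates. Let $\cX$ be the space of these vectors. For $s\in[k]$, \emph{view $s$} shows the spare coordinates and the coordinates $(\xi,c,j)$ with $\xi(c)\ne s$.

A \emph{label} is a triple $\ell=(c,D,t)$, where $(c,D)$ is a type and $t\in[k]^D$. Let $U_\ell$ consist of the coordinates $(\xi,c,j)$ such that the cell of $\xi$ lies in $\cK(c,D)$ and $\xi$ agrees with $t$ off $c$, together with the first $m-\bar w|\cK(c,D)|$ spare coordinates. Then $|U_\ell|=m$, and distinct labels give distinct sets. Let $\cU_\ell$ be the space of vectors supported on $U_\ell$. We choose $q$ larger than the number of coordinates and larger than $m$ times the number of labels, and put $h=m\log q$.

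View $s$ hides $E_\ell(s)$ coordinates of $U_\ell$. Here $E_\ell(s)$ is the sum, over the cells in $\cK(c,D)$, of the weight of the atom that equals $s$ at $c$ and agrees with $t$ elsewhere. Thus
\begin{equation}\label{potts}
E_\ell(s)=L\,\big|\{c'\in D:t_{c'}=s\}\big|+O_0(1)\;.
\end{equation}
Define the \emph{field} of $\ell$ by
$$\phi_\ell(s)=\Big(\frac1k\sum_{s'}E_\ell(s')-E_\ell(s)\Big)\log q\;.$$
We will use the following property of the weights. If a signed sum of at most eight values $E_\ell(s)$ vanishes, then every numbered atom has total coefficient zero in it. To see this, reduce modulo $\beta^{I+1}$ and read the digits in base $\beta$. Applying this to $E_\ell(1)-E_\ell(2)$ shows that distinct labels have distinct, nonzero fields.

Let $\cG$ be the set of quotient maps of $\cX$ whose kernel meets every $\cU_\ell$ only in $0$. A Vandermonde matrix gives a member $g_0\in\cG$ of rank $m$. For a law $\pi$ on $\cX$, let $\zeta(\pi)$ be the average of $H(X|g(X))$ over $g\in\cG$, where $X\sim\pi$. Using $g_0$, we get
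\begin{equation}\label{hb}
H(\pi)\le h+|\cG|\,\zeta(\pi)\;.
\end{equation}
So the continuous function $\Psi(\pi)=h-H(\pi)+(|\cG|+1)\zeta(\pi)$ is nonnegative. Let $\mathcal Q$ be the finite set of uniform laws on cosets of the spaces $\cU_\ell$. The next lemma is an argument of Erd\H{o}s--Ko--Rado type \cite{EKR}.

\begin{lem}\label{ekr}
If $\Psi(\pi)=0$, then $\pi\in\mathcal Q$.
\end{lem}

\begin{proof}
We have $\zeta(\pi)=0$ and $H(\pi)=h$. So the support $\mathcal A$ has at least $q^m$ points. The difference of any two of them lies in some $\cU_\ell$, since otherwise the line it spans is the kernel of a member of $\cG$. Translate so that $0\in\mathcal A$. By the choice of $q$, some $\cU_\ell$ contains more than $mq^{m-1}$ points of $\mathcal A$.

Suppose $x\in\mathcal A\setminus\cU_\ell$. For each $y\in\mathcal A\cap\cU_\ell$, the vector $x-y$ has at most $m$ nonzero coordinates, one of which is outside $U_\ell$. So $y$ agrees with $x$ at some coordinate of $U_\ell$. There are at most $mq^{m-1}$ such $y$, a contradiction. Hence $\mathcal A=\cU_\ell$, and $\pi$ is uniform because $H(\pi)=h$.
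\end{proof}

We now define the channels, for a rational $0<\delta\le1/4$. Each position is independently of one of three kinds.
\begin{itemize}
\item With probability $1-2\delta$ it is \emph{ordinary}. Both $V$ and $W$ apply view $S_i$, where the \emph{state} $S_i$ is uniform on $[k]$.
\item With probability $\delta$, $V$ applies the identity and $W$ applies a uniformly chosen member of $\cG$.
\item With probability $\delta$, $V$ applies the zero map and $W$ applies $g_0$.
\end{itemize}
Let $\cO,\cR,\cE$ be the three sets of positions. Let $Y$ be the output of $V$, and let $Y^0$ be the output of $W$ with the positions in $\cE$ erased. All entropies below are conditional on the kinds of the positions and on the maps. The chain rule gives
\begin{equation}\label{split}
H_V^\lambda-H_W+n\delta h=(H_V^\lambda-H_V)+\Phi_1+\Phi_2\;,
\end{equation}
where
$$\Phi_1=H(X_\cR|Y^0),\qquad \Phi_2=n\delta h-H(g_0(X_\cE)|Y^0)\;.$$
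All three terms on the right of \eqref{split} are nonnegative.

The last lemma of this section shows that the fields determine a configuration. A \emph{pattern} is a label-valued function of the states in which $c$ and $D$ are fixed, and each entry $t_{c'}$ is either constant or equal to a state $S_j$, with different $j$ for different entries. In the second case we say that the entry \emph{points to $j$}. We write $\ex_i$ for the average over $S_i$.

\begin{lem}\label{rigid}
Let $F$ be a real function on $[k]^{\mathcal I}$, with $\mathcal I$ finite. For each $i\in\mathcal I$ let $f_i$ be a label-valued function that does not depend on $S_i$. Suppose that, for all $i$ and $S$,
$$|F(S)-\ex_iF(S)-\phi_{f_i(S)}(S_i)|<(\log q)/16\;.$$
Then every $f_i$ is a pattern; let $c_i$ be its color. If entry $c'$ of $f_i$ points to $j$, then $c_j=c'$ and entry $c_i$ of $f_j$ points to $i$. If also entry $c''$ of $f_i$ points to $l$, and $c'\sim c''$, then entry $c''$ of $f_j$ points to $l$.
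\end{lem}

\begin{proof}
For related colors $c,c'$, let $t_i^{c,c'}$ be entry $c'$ of $f_i$ if $f_i$ has color $c$ and has such an entry. Otherwise let it be a blank symbol. Fix all states except $s=S_i$ and $s'=S_j$. Every mixed second difference of $F/\log q$ is within less than $1/4$ of that of $-E_{f_i}(s)$, and also of that of $-E_{f_j}(s')$. The latter two are integers, so they are equal. Take $x\ne x'$ and compare the coefficients of the atom $c\mapsto x$, $c'\mapsto x'$. With $\one_x$ the indicator of $x$, we get
\begin{multline}\label{plane}
\one_x(s)\,\one\{t_i^{c,c'}=x'\}+\one_{x'}(s)\,\one\{t_i^{c',c}=x\}\\
\equiv\one_x(s')\,\one\{t_j^{c,c'}=x'\}+\one_{x'}(s')\,\one\{t_j^{c',c}=x\}\;,
\end{multline}
modulo a function of $s$ plus a function of $s'$.

Subtract \eqref{plane} at a value $s\notin\{x,x'\}$ from \eqref{plane} at $s=x$. This shows that $\one\{t_i^{c,c'}=x'\}$, as a function of $s'$, is constant outside $\{x,x'\}$. Since $x\ne x'$ is arbitrary and $k\ge4$, it equals a constant plus $\epsilon_i(c,c',x')\one_{x'}(s')$, where $\epsilon_i\in\{0,\pm1\}$. The same holds with $i$ and $j$ exchanged. Substituting in \eqref{plane} gives $\epsilon_i(c,c',x')=\epsilon_j(c',c,x)$ for all $x\ne x'$. So these numbers have a common value. It is not $-1$, because the events $\{t_i^{c,c'}=x'\}$ are disjoint. Hence, on this plane, either $t_i^{c,c'}$ and $t_j^{c',c}$ are both constant, or $t_i^{c,c'}=S_j$ and $t_j^{c',c}=S_i$.

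Thus $t=t_i^{c,c'}$ is constant or the identity on every coordinate line. Suppose it is the identity on a line in direction $j$. Consider a plane containing this line, with coordinates chosen so that $t(s,r)=s$ for all $s$. For $s\ne r$, the line $t(s,\cdot)$ is not the identity, so it is constant. Every line $t(\cdot,r')$ then takes at least $k-1$ values, so it is the identity. Repeating this gives $t=S_j$ everywhere. So each $t_i^{c,c'}$ is a constant or a single state, and all claims but the last follow.

For the last claim, take the mixed third difference in $S_i,S_j,S_l$ between the values $1$ and $2$. For $E_{f_i}(S_i)$ it equals $1$, from the cell $\{c_i,c',c''\}$. If $f_j$ did not depend on $S_l$, it would equal $0$ for $E_{f_j}(S_j)$. Both values are within less than $1/2$ of the third difference of $-F/\log q$, which is impossible. So an entry of $f_j$ points to $l$, and it is entry $c_l=c''$.
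\end{proof}

\section{The entropy gap is uncomputable}\label{s:gap}

We prove two statements about the channels of Section~\ref{s:con}. They involve a constant $C_0$, computable from the rule, and an integer $C_1\ge1$, computable from the rule and $L$. Put
$$\Theta=\big(\tfrac12d\varsigma L^2+C_0L\big)(\log q)^2\;.$$
\begin{itemize}
\item[I.] \emph{Achievability.} If the machine halts, then for all $L$ and all $\delta,\lambda\le1/4$,
$$J+\delta h\le\tfrac\lambda2\Theta+C_1(\delta^2+\lambda\delta+\lambda^2)\;.$$
\item[II.] \emph{Converse.} If the machine does not halt, then for all large $L$, every fixed $K>0$, and all small enough $\delta$, with $\lambda=K\delta^2$,
$$J+\delta h\ge\tfrac\lambda2(\Theta+1)\;.$$
\end{itemize}

These imply Proposition~\ref{p2}. Take $K=12C_1$, $\delta=1/(Kj)$, and $\lambda=1/(Kj^2)$, for positive integers $j$. If the machine halts, then $J+\delta h\le\frac\lambda2(\Theta+\frac12)$ for all $(L,j)$. If it does not, then $J+\delta h\ge\frac\lambda2(\Theta+1)$ for some $(L,j)$. If $J$ were computable, a search over $(L,j)$ would recognize the machines that do not halt, which is impossible.

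\begin{proof}[Proof of achievability]
Take a configuration with $n$ elements, all legal, and use them as positions. The pointers form a simple $d$-regular graph. For $\Gamma\in\cK(c_v,D_v)$, call $\{v[c]:c\in\Gamma\}$ a \emph{face}. By legality, every member of a face determines the same face from $\Gamma$.

For each face, each atom $\xi$ on its cell, and each $j\le w(\xi)$, draw an independent uniform symbol of $\mathbb F_q$. Copy it to coordinate $(\xi,c_v,j)$ of $X_v$ for every member $v$ of the face. Fill the first $m-\bar w|\cK(c_v,D_v)|$ spare coordinates of $X_v$ with further independent symbols, and set all remaining coordinates to zero. This defines $P$.

Suppose all neighbors of $v$ are ordinary, which fails with probability at most $2d\delta$. Given the outputs at all other positions, under either channel, $X_v$ is uniform on a coset of $\cU_\ell$. Here $\ell$ consists of the type of $v$ and the states of its neighbors. Every member of $\cG$ is injective on this coset. By the chain rule,
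$$\Phi_1+\Phi_2\le4d\,\delta^2n\log|\cX|\;.$$

Under $V$, the variable $F/\log q$ counts the independent symbols that are shown. If all positions are ordinary, it equals a constant minus the sum over faces of the weight of the atom formed by their states. The part of this sum proportional to $L$ consists of $nd/2$ pairwise independent indicators, each of variance $\varsigma$. The remaining part has variance $O_0(n)$. So this variance is at most $n\Theta$ for a suitable $C_0$. In general $F$ is a sum of bounded terms, each depending on the maps in one face or at one position, and the rare views change each term with probability $O(\delta)$. Hence $\var F\le n(\Theta+O(\delta))$. Here and in the rest of this proof, constants are computable from the rule and $L$, and do not depend on the configuration.

Reveal the maps one position at a time. The resulting martingale for $F$ has bounded increments. Let $\sigma$ be the sum of their conditional variances, so that $\ex\sigma=\var F$. For $0\le t\le1$,
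$$\ex\,e^{t(F-\ex F)-t^2\sigma/2}\le e^{O(nt^3)}\;.$$
Each conditional variance depends only on the neighbors of its position, so $\sigma$ has bounded differences. McDiarmid's inequality then gives $\ex e^{t\sigma}\le e^{t\ex\sigma+O(nt^2)}$. By H\"older's inequality, with $p=1+\lambda$ and $p'=p/\lambda$,
$$\ex\,e^{\lambda(F-\ex F)}\le\Big(\ex\,e^{p\lambda(F-\ex F)-p^2\lambda^2\sigma/2}\Big)^{1/p}\Big(\ex\,e^{p'p\lambda^2\sigma/2}\Big)^{1/p'}\le e^{\frac{\lambda^2}2\var F+O(n\lambda^3)}\;.$$
Substituting in \eqref{split} proves the claim.
\end{proof}

The converse uses Bourgain's junta theorem \cite{Bo}, in the form stated in \cite[Theorem 3.3]{FLMM}.

\begin{fact}\label{junta}
There is a constant $C$ such that, for every integer $r\ge2$ and every $0<\epsilon<1$, the following holds. A Boolean function of uniform bits whose Fourier weight on levels $r$ and above is at most $\epsilon/(C\sqrt r\log^{3/2}r)$ agrees, outside a set of probability $\epsilon$, with a function of at most $(r/\epsilon)^{Cr}$ bits.
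\end{fact}

We also use the orthogonal (Efron--Stein) decomposition $\phi=\sum_\cT\phi_\cT$ of a function of independent states, where $\cT$ ranges over sets of positions \cite[Ch.~8]{OD}. On $\mathbb R^k$ we use the inner product $\langle e,e'\rangle=\frac1k\sum_se(s)e'(s)$. For a function of the states, $\|\cdot\|_2$ denotes the $L^2$ norm under the uniform law.

\begin{proof}[Proof of the converse]
Fix $L$ and $K$. Suppose that along a sequence $\delta\to0$ there are laws $P$, of arbitrary lengths $n$, for which \eqref{split} is less than $\frac\lambda2(\Theta+1)n$. We derive a contradiction when $L$ is large in terms of the rule and $\gamma$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $\delta\to0$ and are uniform in $n$ and $P$. We write $\av$ for the average over $1\le i\le n$. By assumption,
\begin{equation}\label{small}
\Phi_1+\Phi_2=O(\delta^2n)\;.
\end{equation}

\emph{Step 1: the posteriors are nearly uniform on cosets, and they are stable.}
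Let $G$ contain each ordinary position independently with probability $u\le\delta/2$. Form $Y^-$ from $Y$ by erasing the positions in $G$, including their states. Form $Y^+$ by showing $X_i$ at these positions. Let $\pi_i,\pi_i^-,\pi_i^+$ be the conditional laws of $X_i$ given $Y,Y^-,Y^+$, respectively, with position $i$ removed.

Expand $\Phi_1$ by the chain rule, and condition each term on all the other letters in $\cR$. This gives $\Phi_1\ge\delta\sum_i\ex\zeta(\pi_i)$. Erasing $G$ increases $\Phi_1$ by at most $un\log|\cX|$, and the same argument then applies to $\pi_i^-$. Hence
\begin{equation}\label{viol}
\av\ex\zeta(\pi_i)=O(\delta),\qquad \av\ex\zeta(\pi_i^-)=O(\delta+u/\delta)\;.
\end{equation}

For a bound in the other direction we use the derivative formula familiar from EXIT functions \cite{AKT}. Form $Y^{(z)}$ from $Y$ by showing each letter in $\cE$ with probability $z$. Then
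$$\frac{d}{dz}H(Y^{(z)})=\delta\sum_iH\big(X_i\,\big|\,Y^{(z)}\text{ without position }i\big)\;,$$
and this derivative is nonincreasing. By \eqref{hb} and \eqref{viol}, its value at $z=0$ is at most $\delta n(h+O(\delta))$. Its integral over $[0,1]$ is
$$H(X_\cE|Y)\ge H(g_0(X_\cE)|Y^0)-\Phi_1=n\delta h-\Phi_1-\Phi_2\;.$$
So by \eqref{small} its value at $z=1/2$ is at least $\delta n(h-O(\delta))$.

Now $Y^{(1/2)}$ shows a letter with probability $3\delta/2$ and erases it with probability $\delta/2$. For $Y^+$ these probabilities are at most $3\delta/2$ and exactly $\delta$. Thus $Y^+$ is, in law, a letterwise degradation of $Y^{(1/2)}$, and
$$\av\ex H(\pi_i^+)\ge h-O(\delta)\;.$$
Combining this with \eqref{hb} and \eqref{viol}, and using that $Y$ and $Y^-$ are degradations of $Y^+$, we obtain
\begin{align}
\av\ex\Psi(\pi_i)&=O(\delta)\;,\label{s1}\\
\av\ex D(\pi_i^+\|\pi_i)&=O(\delta)\;,\label{s2}\\
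\av\ex D(\pi_i^+\|\pi_i^-)&=O(\delta+u/\delta)\;.\label{s3}
\end{align}

\emph{Step 2: labels and fields.}
Let $3\vartheta$ be the least $L_1$ distance between two members of $\mathcal Q$. Put $f_i=\ell$ if $\pi_i$ is within $\vartheta$ of the uniform law on a coset of $\cU_\ell$. If there is no such $\ell$, put $f_i=\bot$. Let $\phi_i=\phi_{f_i}$, with $\phi_\bot=0$. By Lemma~\ref{ekr}, compactness, and \eqref{s1},
\begin{equation}\label{bot}
\av\pr(f_i=\bot)=O(\delta)\;,
\end{equation}
and for a uniformly chosen $i$ the distance from $\pi_i$ to $\mathcal Q$ tends to zero in probability.

Let $e_i(s)$ be minus the logarithm of the $\pi_i$-probability of the set of letters that agree with $X_i$ under view $s$. Let $\hat e_i$ be $e_i$ minus its average over $s$. Define $e_i^-$ and $\hat e_i^-$ in the same way from $\pi_i^-$. The letter $X_i$ has conditional law $\pi_i$, so $\pr(e_i(s)>z)\le|\cX|e^{-z}$, and likewise for $e_i^-$. If $u=o(\delta)$, then \eqref{s2}, \eqref{s3}, and Pinsker's inequality show that $\pi_i^--\pi_i\to0$ in probability. For a uniform law on a coset of $\cU_\ell$ that contains $X_i$, the centered function is exactly $\phi_\ell$. It follows that
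\begin{equation}\label{field}
\av\ex\|\hat e_i-\phi_i\|^2=o(1),\qquad \av\ex\|\hat e_i^--\phi_i\|^2=o(1)\ \text{ if }u=o(\delta)\;.
\end{equation}

Let $\omega$ consist of $X^n$ and the kinds of all positions. Given $\omega$, the variables $F$ and $f_i$ are functions of the uniform state vector $S\in[k]^\cO$. The label $f_i$ does not depend on $S_i$, and
$$F-\ex_iF=\hat e_i(S_i)\qquad(i\in\cO)\;.$$

Take $u=\delta/2$, and form $S'$ by resampling the states in $G$. The posteriors for $S$ and $S'$ both satisfy \eqref{s2}, with the same $\pi_i^+$. If they have different labels, and neither label is $\bot$, their distance is at least $\vartheta$. By Pinsker's and Markov's inequalities and \eqref{bot},
\begin{equation}\label{ns}
\av\pr\big(f_i(S)\ne f_i(S')\big)=O(\delta)\;.
\end{equation}

\emph{Step 3: a lower bound on the R\'enyi entropy.}
For an $\mathbb R^k$-valued function $\phi$ of the states, define
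$$\|\phi\|_*^2=\sum_\cT\frac{\|\phi_\cT\|_2^2}{1+|\cT|}\;.$$
This norm is at most $\|\phi\|_2$. We claim that
\begin{equation}\label{tilt}
H_V^\lambda-H_V\ge\frac\lambda2\,\ex\sum_{i\in\cO}\|\phi_i\|_*^2-o(n\lambda)\;.
\end{equation}

Order $\cO$ uniformly at random. Let $\psi_i$ be the conditional expectation of $\phi_i$ given $\omega$, the order, and the states that precede $i$. It is bounded and has zero average over $s$. A set $\cT$ precedes $i$ with probability $1/(1+|\cT|)$. Hence
$$\Upsilon:=\ex\sum_{i\in\cO}\|\phi_i\|_*^2=\ex\sum_{i\in\cO}\|\psi_i\|^2=\ex\sum_{i\in\cO}\langle\psi_i,\phi_i\rangle\;.$$

Take $u=\delta^{7/4}$, so that $\lambda/u\to0$. Define new states $\tilde S$ as follows. For $i\notin G$, let $\tilde S_i=S_i$. For $i\in G$, draw $\tilde S_i$ independently from the law $(1+\frac\lambda u\psi_i(s))/k$. Condition on $\omega$, the order, and all variables at earlier positions, but not on whether $i\in G$. Then $\tilde S_i$ has law $(1+\lambda\psi_i(s))/k$. By the chain rule and convexity, the divergence of $\tilde S$ from uniform, given $\omega$, is at most $\frac{\lambda^2}2\Upsilon+O(n\lambda^3)$. The variational formula for the logarithm of an exponential moment gives
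\begin{equation}\label{dv}
H_V^\lambda\ge\ex F(\omega,\tilde S)-\tfrac\lambda2\Upsilon-O(n\lambda^2)\;.
\end{equation}

It remains to compare $F(\omega,\tilde S)$ with $F(\omega,S)$. Let $\rho$ be the conditional law of $X_G$ given $Y^-$, and let $\bar\rho=\prod_{i\in G}\pi_i^-$ be the product of its marginals. Each of the two values of $F$ is a common term, coming from the positions outside $G$, plus minus the logarithm of the $\rho$-probability of the views on $G$. For $S$, Gibbs' inequality bounds the expectation of the second term from above by $\ex\sum_{i\in G}e_i^-(S_i)$.

For $\tilde S$, let $\tilde\rho$ be the conditional law of $X_G$ given $(Y^-,\tilde S_G)$. By Gibbs' inequality, replacing $\rho$ with $\tilde\rho$ does not increase the expectation of the second term. By data processing, that expectation is therefore at least
$$\ex\sum_{i\in G}e_i^-(\tilde S_i)-\ex D(\tilde\rho\|\bar\rho)\;.$$
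Moreover,
$$\ex D(\tilde\rho\|\bar\rho)=I(X_G;\tilde S_G|Y^-)+\ex D(\rho\|\bar\rho)\;.$$
Each state in $G$ is drawn from a law whose divergence from uniform is $O(\lambda^2/u^2)$. So the first term is $O(n\lambda^2/u)$. By the chain rule and \eqref{s3}, the second term is at most $u\sum_i\ex D(\pi_i^+\|\pi_i^-)=O(nu(\delta+u/\delta))$. With $u=\delta^{7/4}$ and $\lambda=K\delta^2$, both are $o(n\lambda)$.

Finally, for $i\in\cO$ the pair $(\psi_i,e_i^-)$ is independent of the event $\{i\in G\}$. Using \eqref{field}, we get
$$\ex F(\omega,\tilde S)-\ex F(\omega,S)\ge\lambda\,\ex\sum_{i\in\cO}\langle\psi_i,\hat e_i^-\rangle-o(n\lambda)=\lambda\Upsilon-o(n\lambda)\;.$$
Together with \eqref{dv}, this proves \eqref{tilt}.

\emph{Step 4: most labels are patterns.}
Fix a small $\epsilon>0$. From now on the constants in $O(\cdot)$ do not depend on $\epsilon$. We work conditionally on $\omega$, and all counts of positions are in expectation over $\omega$. For $i\in\cO$ put
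$$\eta_i=\|\hat e_i-\phi_i\|_2^2+\pr(f_i=\bot\,|\,\omega)\;.$$
By \eqref{bot} and \eqref{field}, $\ex\sum_i\eta_i=o(n)$. Since the fields are bounded,
\begin{equation}\label{pars}
\sum_{\cT\ni j}\|F_\cT\|_2^2=\|\hat e_j\|_2^2=O(1+\eta_j)\;.
\end{equation}

By \eqref{ns}, all but $\epsilon n$ positions satisfy $\pr(f_i(S)\ne f_i(S')|\omega)=O(\delta/\epsilon)$. Resampling multiplies the component on $\cT$ by $(1-\delta/2)^{|\cT|}$. So for these positions each indicator $\one\{f_i=\ell\}$ has weight $O(1/(\epsilon r))$ on levels $r$ and above, for any fixed $r$ and small $\delta$. Write each state as $\log_2k$ bits, and apply Fact~\ref{junta} with $r$ large in terms of $\epsilon$. We find that $f_i$ agrees, except with probability $\epsilon$, with a function of a set $\mathcal J_i^0\not\ni i$ of at most $r_0$ states. The number $r_0$ does not depend on $\delta$.

A single position might belong to many of these sets, so we prune them. Let $a_{ij}$ be the sum of $\|F_\cT\|_2^2$ over the sets $\cT$ that contain $i$ and $j$ and have size at most $r_0+1$. Let
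$$\mathcal J_i=\{j\in\mathcal J_i^0:a_{ij}\ge\epsilon/r_0\}\;.$$
The function $F-\ex_iF$ is within squared distance $O(\epsilon+\eta_i)$ of its projection on the states in $\mathcal J_i^0\cup\{i\}$. Dropping the positions outside $\mathcal J_i\cup\{i\}$ adds at most $\epsilon$. Distinct labels have distinct fields, so $f_i$ agrees with a function $\tilde f_i$ of the states in $\mathcal J_i$, except with probability $O(\epsilon+\eta_i)$. By \eqref{pars}, a position $j$ belongs to at most $O(r_0^2(1+\eta_j)/\epsilon)$ of the sets $\mathcal J_i$.

Fix $\eta_*>0$, small in terms of $\epsilon$ and $r_0$. Call an ordinary position $i$ \emph{regular} if $\mathcal J_i$ is defined and $\eta_j\le\eta_*$ for all $j\in\mathcal I_i:=\mathcal J_i\cup\{i\}$. The sum of $1+\eta_j$ over the positions with $\eta_j>\eta_*$ is $o(n)$. So all but $\epsilon n+o(n)$ positions are regular.

Let $i$ be regular. Fixing the states outside $\mathcal I_i$ gives a subcube $[k]^{\mathcal I_i}$. By the choice of $\eta_*$ and the union bound, the hypothesis of Lemma~\ref{rigid} holds on all but a fraction $\epsilon$ of these subcubes. Choose one of them on which $f_i$ and $\tilde f_i$ differ with probability $O(\epsilon)$. The restriction of $f_i$ to it is a pattern $\bar f_i$, with pointers in $\mathcal J_i$. Comparing both with $\tilde f_i$ gives
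\begin{equation}\label{pat}
\pr(f_i\ne\bar f_i\,|\,\omega)=O(\epsilon)\;.
\end{equation}

\emph{Step 5: many patterns have a constant entry.}
The patterns $\bar f_i$ give types and pointers to the regular positions. They thus define a configuration on $\{1,\ldots,n\}$. Suppose that all $d$ entries of $\bar f_i$ point to regular positions. We show that $i$ is legal.

By \eqref{pat}, there is a subcube $[k]^{\mathcal I_i}$ on which Lemma~\ref{rigid} applies and on which $f_j$ and $\bar f_j$ differ with probability $O(\epsilon)$, for $j=i$ and for the $d$ targets of $i$. On this subcube both $f_j$ and $\bar f_j$ are patterns. Two different patterns differ with probability at least $1/2$. So they coincide, and the conclusions of Lemma~\ref{rigid} are the conditions for $i$ to be legal.

Few patterns point to positions that are not regular. Indeed, if $\bar f_i$ points to $j$, then by \eqref{potts} and \eqref{pat},
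$$\|F_{\{i,j\}}\|_2\ge\big(L\sqrt\varsigma-O_0(1)\big)\log q-O(\sqrt\epsilon)\ge1\;,$$
for large $L$ and small $\epsilon$. By \eqref{pars}, position $j$ receives $O(1+\eta_j)$ pointers. So at most $O(\epsilon n)+o(n)$ patterns point to a position that is not regular.

By Lemma~\ref{rule}, at least $\gamma n$ positions are illegal. Hence at least $(\gamma-O(\epsilon)-o(1))n$ regular positions have a pattern with a constant entry.

\emph{Step 6: constant entries are costly.}
Consider a pattern $\bar f$ with $r$ constant entries, and the part of its field that is proportional to $L\log q$ in \eqref{potts}. Each of the $d-r$ pointers contributes $\varsigma/2$ to the squared norm $\|\cdot\|_*^2$ of this part. If $n_s$ constant entries equal $s$, then the constant entries contribute
$$\frac1k\sum_s\Big(n_s-\frac rk\Big)^2\ge\frac rk-\frac{r^2}{k^2}\ge\frac34\,r\varsigma\;,$$
because $k\ge4d$. Therefore
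$$\|\phi_{\bar f}\|_*^2\ge\Big(\varsigma L^2\Big(\frac d2+\frac r4\Big)-O_0(L)\Big)(\log q)^2\;.$$
By \eqref{pat} and Step 5,
$$\frac\Upsilon n\ge\Big(\varsigma L^2\Big(\frac d2+\frac\gamma4\Big)-O_0(L)\Big)(\log q)^2-O(\sqrt\epsilon)-o(1)\;.$$
If $L$ is large in terms of the rule and $\gamma$, the first term exceeds $\Theta+3$. Choose $\epsilon$ small and let $\delta\to0$. Then \eqref{tilt} shows that \eqref{split} eventually exceeds $\frac\lambda2(\Theta+1)n$. This contradiction proves the converse, and with it the theorem.
\end{proof}

\end{document}
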